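\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The maximal deviation of capillary--gravity interfaces\\
in a two-dimensional random porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary interfaces between a liquid and air in a square of side $L$
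that contains randomly placed circular grains of radius $R$. Calle, Cuesta and
Vel\'azquez showed that, for a large Bond number $B$ and small grains, no interface
departs a fixed distance $h$ from the horizontal as long as
$\sqrt B\ll L\ll\sqrt B\log B$. We find the size of the container at which such
departures do begin. It is exponentially larger: if $RB\to0$, it is
$L=\exp\big((1+o(1))h^2B\log B\big)$. This follows from an asymptotic formula, with
the exact constant, for the largest deviation among all interfaces. The formula
holds for every contact angle in $(0,\pi)$ and every relative size of $R\to0$ and
$B$, provided that $B\log L\to\infty$ and that $L$ exceeds every power of
$\min\{\sqrt B,R^{-1}\}$. In particular it applies when capillarity and gravity are
comparable. For sufficiently small grains the largest deviation is asymptotic to
$\sqrt{2\log L/(B\log(B\log L))}$.
\end{abstract}

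\section{Introduction}

In this paper we determine how far a liquid--air interface at rest in a random
porous medium can be from the horizontal. We work with the two-dimensional model of
Calle, Cuesta and Vel\'azquez \cite{CCV}. The solid is a union of independent,
uniformly distributed discs, and an interface is made of menisci that obey the
Young--Laplace equation and meet the solid at a prescribed angle.

Since the grains pin the interface, one sample of the medium has many equilibria.
Gravity limits their height: a meniscus far from the reference level is strongly
curved, and can only span a narrow gap. A tall finger of liquid therefore needs an
unusually dense row of grains on each side. Such rows are rare, but a large container
offers many places for them. The question is where these two effects balance.

The main estimate of \cite{CCV} for the regime dominated by gravity is Theorem~3.10
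there (we use the numbering of the arXiv version). Let $B$ be the Bond number, $R$ the
radius of the grains, $L$ the size of the container and
\[
\delta=\max\{R,B^{-1/2}\}.
\]
That theorem, with the remark after it, says that deviations of order one have
vanishing probability if $\delta\to0$ and
$\delta^{-1}\ll L\ll\delta^{-1}\log\delta^{-1}$. Larger containers are left open, and
so is the case in which $B$ is of order one. We know of no later extension of this
range, nor of a lower bound for the deviation in these regimes. Here we prove upper
and lower bounds that agree to leading order.

There is a related literature on the pinning of fronts by random obstacles under a
constant force. Pinned states were constructed by Dirr, Dondl and Scheutzow
\cite{DDS}. Courte, Dondl and Ortiz \cite{CDO} found the critical force for curves up
to constant factors, and Fischer and Ingmanns \cite{FI} give a criterion for ballistic
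motion. These works concern the typical behaviour of the medium, while our problem is
governed by its rarest features.

Several of our tools have earlier sources. The first integral of the capillary
equation and the idea of counting chains of close grains are in \cite{CCV}. The length
$2\rho$ below is, for circular menisci, the threshold of the `burst' instability of
Cieplak and Robbins \cite{CR}. Barriers that run from obstacle to obstacle are used in
\cite{DDS,CDO}, and capillary equilibria are obtained by minimising in the presence of
barriers in \cite{CM}. Rare patterns are found by the second moment method, as is
usual for random geometric graphs \cite{Pen}.

\subsection{The mathematical model and main results}

We use the non-dimensional variables of \cite{CCV}. The container is $Q=(0,L)^2$. The
centres $\xi_1,\dots,\xi_N$, with $N=\nu L^2$, are independent and uniform in $Q$, and
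the density $\nu>0$ is fixed. The grains are the closed discs of radius $R>0$ about
the centres, and they may overlap. The pore space $\Omega$ is $Q$ with the grains
removed. A point of $\partial\Omega$ is \emph{regular} if it lies on just one grain or
wall. At such a point $\bN$ is the unit normal pointing into $\Omega$.

The pressure of the liquid determines a reference level $\lambda$, and we write
$y=x_2-\lambda$. For a curve parametrised by arc-length, let $(\cos\beta,\sin\beta)$
be the tangent and $\bn=(-\sin\beta,\cos\beta)$ the normal. The air is on the left,
where $\bn$ points. A \emph{meniscus} is an embedded compact arc that lies in $\Omega$
except for its ends, which are regular points of $\partial\Omega$, and satisfies
\begin{equation}\label{YL}
\beta'=By\quad\text{along the arc},\qquad \bn\cdot\bN=\cos\vt\quad\text{at both ends}.
\end{equation}
Here $\vt\in(0,\pi)$ is the fixed contact angle, measured in the liquid. The angle
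$\alpha$ of \cite{CCV} has $|\sin\alpha|=|\cos\vt|$.

\begin{defin}\label{def:path}
A \emph{capillary path} is a concatenation
$\gamma_0\sigma_1\gamma_1\cdots\sigma_m\gamma_m$, where $\sigma_1,\dots,\sigma_m$ are
curves contained in $m$ distinct grains, and each \emph{link} $\gamma_i$ is a meniscus
or a single point. An \emph{interface} is a simple capillary path $\Gamma$ that goes
from the left wall to the right wall and otherwise lies in $Q$. The \emph{maximal
deviation} is
\[
\cD(\lambda)=\sup_{\Gamma}\,\max_{x\in\Gamma}|x_2-\lambda| ,
\]
the supremum being over all interfaces with reference level $\lambda$.
\end{defin}

The liquid fills the pores below $\Gamma$. Links that are points let $\Gamma$ pass
between overlapping grains. That no grain is used twice reflects the absence of
bubbles, and is also assumed in \cite{CCV}. Our upper bounds use neither that $\Gamma$
as a whole is simple nor that a meniscus avoids third grains, so they cover all the
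interfaces considered there.

The results are expressed through the functions
\begin{gather}
\rho(y)=\Big(R^2+\frac{2R|\cos\vt|}{By}+\frac1{B^2y^2}\Big)^{1/2}\quad(y>0),\label{rho}\\
n(h)=\int_0^h\frac{dy}{2\rho(y)},\qquad
I(h)=2n(h)\log\frac1{\nu\rho(h)^2}.\label{nI}
\end{gather}
To leading order, $2\rho(y)$ is the largest distance between the centres of two grains
joined at height $y$. A row that reaches height $h$ thus needs $n(h)$ grains, and
$I(h)$ is the probabilistic cost of two such rows. We distinguish the following
regimes.

\begin{enumerate}
\item \textbf{The regime $L\le\delta^{-p}$ with $\delta\to0$ (Section~\ref{sec:rough},
Corollary~\ref{cor:rough}).} With probability tending to one, all interfaces stay
within $O(\delta)$ of the reference level. The case $p=2$ already contains
\cite[Theorem~3.10]{CCV}.

\item \textbf{The regime $R\to0$, $B\log L\to\infty$, with $L$ larger than every power
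of $\delta^{-1}$ (Section~\ref{sec:sharp}, Theorem~\ref{thm:main}).} This is the main
result. If $h_*$ is defined by $I(h_*)=\log L$, then
\[
\cD(\lambda)/h_*\longrightarrow1\quad\text{in probability}.
\]
The Bond number may diverge, stay fixed or tend slowly to zero. For small and for
large grains one has, respectively (Corollary~\ref{cor:explicit}),
\[
h_*\sim\sqrt{\frac{2\log L}{B\log(B\log L)}}\qquad\text{and}\qquad
h_*\sim\frac{R\log L}{2\log(1/R)} .
\]

\item \textbf{Deviations of order one as $\delta\to0$ (Section~\ref{sec:crit},
Corollary~\ref{cor:crit}).} The probability that some interface deviates by a fixed
$h$ passes from $0$ to $1$ at $\log L\sim I(h)$.

\item \textbf{The regime $B\log L\to0$ (Section~\ref{sec:rough},
Corollary~\ref{cor:rough}).} If $\nu R^2$ is small, all interfaces stay within
$40\sqrt\nu/B$ of the reference level. A bound of this order is expected, without
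proof, in \cite[Section~3.4]{CCV}. We do not find the exact constant here, and we do
not revisit the approximation theorem of that section.
\end{enumerate}

We regard $\lambda$ as prescribed. The upper bounds also hold when the volume of
liquid is prescribed and $\lambda$ depends on the configuration, as in \cite{CCV}; see
Remark~\ref{rem:volume}.

Section~\ref{sec:prelim} is deterministic. It bounds the reach of a meniscus and shows
how to obtain exact equilibria from barriers. The theorems are stated and proved in
Section~\ref{sec:prob}. Appendix~\ref{app} contains the variational proof of
Lemma~\ref{lem:exist}.

\section{Preliminary Analysis: Menisci and Barriers}\label{sec:prelim}

We begin with some elementary facts. The function $\rho$ decreases and $y\rho(y)$
increases, so that
\begin{equation}\label{rho:prop}
\max\Big\{R,\frac1{By}\Big\}\le\rho(y)\le R+\frac1{By},\qquad
\rho(y)\le\rho(cy)\le\frac{\rho(y)}c\quad(0<c\le1).
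\end{equation}
Consequently $n$ is convex, $n(0)=0$, and
\begin{equation}\label{n:prop}
\frac{h}{4\rho(h)}\le n(h)\le\frac h{2\rho(h)},\qquad n(h)\le\frac{Bh^2}4 .
\end{equation}
Reflecting the container about its horizontal midline and exchanging the fluids
preserves the problem, with $\lambda$, $y$, $\vt$ replaced by $L-\lambda$, $-y$,
$\pi-\vt$. It does not change $\rho$.

The first lemma gives the reach of a link.

\begin{lem}\label{lem:reach}
Suppose that a link contains a point $x$ with $|y|=t>0$, and that
$\eta:=\rho(t)/t\le1/100$. Then the link and the centres of the grains adjacent to it
lie in a disc of radius $(1+30\eta)\rho(t)$.
\end{lem}

\begin{proof}
If the link is a point, this follows from $R\le\rho(t)$. Otherwise we may assume that
$y=t$ at $x$. Let $r_0=1/(Bt)$ and $u=r_0/t$, so that $r_0\le\rho(t)$ and $u\le\eta$.
By \eqref{YL}, $C=By^2/2+\cos\beta$ is constant along the complete solution curve.
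Hence $|y^2/t^2-1|\le4u$ on it. In particular $y>0$, the angle $\beta$ is increasing,
and the radius of curvature
\[
r=\frac1{By}=\big(2B(C-\cos\beta)\big)^{-1/2}
\]
satisfies $|r-r_0|\le3ur_0$.

We claim that $\beta$ increases by less than $4\pi$ along the meniscus. If not, we may
suppose that its range contains $[0,2\pi]$. The points with $\beta=\pi\pm\tau$ have
the same height, and their abscissae differ by
\[
f(\tau)=\int_{\pi-\tau}^{\pi+\tau}r\cos\beta\,d\beta .
\]
Clearly $f(\pi/2)<0$. Also $f(\pi)>0$, because $r$ is an increasing function of
$\cos\beta$. A zero of $f$ gives a self-intersection, and the claim follows.

The total variation of $r$ on the meniscus is therefore at most $4\cdot6ur_0$. The
centre of curvature $z=x+r\bn$ satisfies $z'=r'\bn$, so it stays within $24ur_0$ of
its position at $x$. Each point of the meniscus is at distance $r\le r_0+3ur_0$ from
its centre of curvature. At an end that lies on the grain with centre $\xi$, we have
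$z-\xi=r\bn+R\bN$, and \eqref{YL} gives
\[
|z-\xi|\le|r_0\bn+R\bN|+3ur_0\le\rho(t)+3ur_0 .
\]
Adding these bounds proves the lemma.
\end{proof}

We now add up the contributions of successive links.

\begin{lem}\label{lem:count}
Let $\eta=\rho(t)/t\le1/100$ and $d=3\rho(t)$. Let $\Gamma'$ be a sub-arc of a
capillary path that is contained in $\{|y|\ge t\}$. Let $\zeta_1,\dots,\zeta_k$, with
$k\ge0$, be the successive centres of the grains whose pieces $\sigma_i$ it visits.
Then:
\begin{enumerate}
\item $|\zeta_{i+1}-\zeta_i|\le d$ for all $i<k$. If $k\ge1$, the ends of $\Gamma'$
are within $d$ of $\zeta_1$ and $\zeta_k$, respectively.
\item The diameter of $\Gamma'$ is at most $(k+1)d$.
\item The oscillation of $n(|y|)$ on $\Gamma'$ is at most $(k+1)(1+34\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
We can go from any point of $\Gamma'$ to any other, through consecutive centres, in at
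most $k+1$ steps. Each step takes place in a grain or in a disc given by
Lemma~\ref{lem:reach}. Since $\rho(y)/y$ decreases, in both cases it takes place in a
disc of radius at most $(1+30\eta)\rho(t')$ that contains a point with $|y|=t'\ge t$.
The diameter of this disc is at most $3\rho(t')\le d$, which gives (i) and (ii). In
the disc $|y|\le(1+3\eta)t'$, so $n'(|y|)\le(1+3\eta)/(2\rho(t'))$ by
\eqref{rho:prop}. One step thus changes $n(|y|)$ by at most
$(1+30\eta)(1+3\eta)\le1+34\eta$.
\end{proof}

The remainder of the section concerns existence. We assume in it that $\vt\le\pi/2$,
and that the grains are in \emph{general position}: no two of the circles and walls
are tangent, and no three have a common point. This holds almost surely. Then
$\partial\Omega$ is a finite disjoint union of piecewise smooth Jordan curves, and the
angle of $\Omega$ at each corner is in $(0,\pi)$.

\begin{defin}\label{def:barrier}
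An open set $U\subset\Omega$ is a \emph{barrier} if $\partial U\cap\Omega$ is a finite
union of circular arcs with disjoint closures, and each arc, with centre $z$ and
radius $s$, has the following properties.
\begin{enumerate}
\item Near the arc, $U$ lies on the side opposite to $z$.
\item $By<1/s$ on the closed arc.
\item Its ends are regular points of $\partial\Omega$, and at each end $x$ the normal
$\bn=(z-x)/s$ satisfies $-1<\bn\cdot\bN<\cos\vt$.
\end{enumerate}
\end{defin}

Conditions (ii) and (iii) say that liquid placed in $U$ would tend to advance. The
next lemma, which is proved in Appendix~\ref{app}, gives an equilibrium that contains
$U$. It requires nothing of the grains elsewhere in the container.

\begin{lem}\label{lem:exist}
For every barrier $U$ there is an open set $E$, with $U\subset E\subset\Omega$, such
that:
\begin{enumerate}
\item $\overline{\partial E\cap\Omega}$ is a finite union of disjoint menisci, each
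with $E$ on its right and $\Omega\setminus\overline E$ on its left.
\item Let $D$ be an open disc of radius $b$ with $\overline D\subset\Omega$. If
$By<-2/b$ on $D$, then $D\subset E$. If $By>2/b$ on $D$ and $D\cap U=\emptyset$, then
$D\cap E=\emptyset$.
\end{enumerate}
\end{lem}

The set $E$ may have bubbles and drops. We discard them as follows. By a
\emph{cross-cut} we mean a simple arc in $Q$ with its two ends on $\partial Q$, and by
a \emph{cluster} a connected component of the union of the grains.

\begin{lem}\label{lem:extract}
Let $E$ be as in Lemma~\ref{lem:exist}, and let $[p,q]\subset\Omega$ be a segment,
transversal to the menisci, with $p\in E$ and $q\notin\overline E$. Then there is a
capillary path $\Gamma$, formed with menisci of $E$, that is a cross-cut or a Jordan
curve in $\overline Q$ and has $p$ on its right and $q$ on its left. It passes through
each cluster at most once.
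\end{lem}

\begin{proof}
Consider the directed multigraph whose vertices are the components of
$\mathbb R^2\setminus\Omega$ and whose edges are the menisci. Wet and dry portions
alternate along each component of $\partial\Omega$, and hence so do the initial and
final points of menisci. Every vertex therefore has equal in-degree and out-degree,
and the edges split into directed cycles without repeated vertices.

We turn each cycle into a curve. At each of its vertices there is an arrival point and
a departure point. If they are in the same cluster, we join them by a shortest path in
the intersection of that cluster with $\overline Q$. Otherwise the vertex is the
unbounded one. In that case we join each of the two points to $\partial Q$ by a
shortest path in its own cluster, unless it is already on $\partial Q$. The
intersection of a grain with $\overline Q$ is convex, so a shortest path meets it in a
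connected set. The paths can thus be cut into pieces lying in distinct grains. Each
cycle becomes a capillary path that is a Jordan curve or a cross-cut.

Count a crossing of a meniscus by $[p,q]$ as $+1$ if it goes from right to left, and
as $-1$ otherwise. The total is $1$. Some cycle therefore has a positive total, and
its curve has $p$ on the right and $q$ on the left.
\end{proof}

Finally we construct the arcs of which our barriers will be made. Given
$\phi\in(\pi/4,\pi/2)$, let $\Delta(\zeta,\zeta')$ be the closed rhombus with diagonal
$[\zeta,\zeta']$ whose sides form the angle $\phi$ with this diagonal.

\begin{lem}\label{lem:arc}
Consider two grains whose centres satisfy $|\zeta-\zeta'|>2R$, and let
$\varrho=|\zeta-\zeta'|/(2\sin\phi)$. Suppose that $\varrho<\rho(y)$ at all points of
$\Delta(\zeta,\zeta')$ with $y>0$. Then $\Delta(\zeta,\zeta')$ contains a circular arc
that goes from the first grain to the second, meets them only at its ends, has its
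centre on its left, and satisfies the inequalities in (ii) and (iii) of
Definition~\ref{def:barrier}.
\end{lem}

\begin{proof}
Let $z$ be the point to the left of the directed segment $[\zeta,\zeta']$ at distance
$\varrho$ from both its ends. As $\varrho>R$ and $\cos\vt\ge0$, there is
$s_0\in(0,\varrho)$ with $R^2+2Rs_0\cos\vt+s_0^2=\varrho^2$. Comparing with
\eqref{rho}, the hypothesis says that $By<1/s_0$ on the rhombus. Take
$s\in(s_0,\varrho)$ so close to $s_0$ that $By<1/s$ there and
\[
-1<\frac{\varrho^2-R^2-s^2}{2Rs}<\cos\vt .
\]
The circle of centre $z$ and radius $s$ then crosses the boundaries of both grains,
and this quotient is the value of $\bn\cdot\bN$ at the crossings.

The points of the circle on the rays from $z$ to $\zeta$ and to $\zeta'$ are inside
the respective grains. The point on the bisector of these rays is outside both, since
$|\zeta-\zeta'|>2R$. We take the arc through this last point that lies between the two
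grains. It is contained in the sector $\zeta z\zeta'$ of the disc $B_\varrho(z)$. This
sector lies in the kite bounded by the radii and the tangents at $\zeta$ and $\zeta'$.
The sides of the kite form angles $\pi/2-\phi$ and $\phi$ with $[\zeta,\zeta']$, so
the kite is contained in the rhombus.
\end{proof}

\section{The Probabilistic Analysis}\label{sec:prob}

In this section we state and prove the main results. Every event that involves all
interfaces is compared with an explicit Borel event, so no question of measurability
arises.

Call a sequence of $k$ distinct centres a \emph{$(k,d)$-chain} if consecutive ones are
at distance at most $d$. Summing over the at most $N^k$ choices of indices, we get for
every Borel set $A\subset Q$
\begin{equation}\label{chain}
\Pb(\text{some $(k,d)$-chain starts in }A)\le\nu|A|\,(\pi\nu d^2)^{k-1}.
\end{equation}

\subsection{The regimes $L\le\delta^{-p}$ and $B\log L\to0$}\label{sec:rough}

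Both regimes are covered by the following estimate, which holds for all values of the
parameters.

\begin{thm}\label{thm:rough}
Let $h\ge400\rho(h)$. Outside an event of probability at most
\begin{equation}\label{rough}
\nu L^2\big(120\,\nu\rho(h)^2\big)^{h/(13\rho(h))},
\end{equation}
the following holds for all $\lambda\in[0,L]$: no capillary path has a sub-arc of
diameter at least $h/2$ in $\{|y|\ge h/2\}$, and every interface lies in $\{|y|<h\}$.
\end{thm}

\begin{proof}
We may assume that $120\nu\rho(h)^2<1$. Apply Lemma~\ref{lem:count} with $t=h/2$. By
\eqref{rho:prop}, $\eta\le4\rho(h)/h\le1/100$ and $d\le6\rho(h)$. A sub-arc as in the
statement gives a $(k,6\rho(h))$-chain with
\[
k-1\ge\frac h{12\rho(h)}-2\ge\frac h{13\rho(h)} .
\]
The existence of such a chain does not involve $\lambda$, and \eqref{chain} bounds its
probability by \eqref{rough}. If an interface has a point with $|y|\ge h$, then
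$h\le L$. This interface either reaches $|y|=h/2$ or crosses the whole container in
$\{|y|\ge h/2\}$. In both cases it has a sub-arc of the excluded kind.
\end{proof}

\begin{cor}\label{cor:rough}
The following bounds hold with probability tending to one, simultaneously for all
$\lambda\in[0,L]$.
\begin{enumerate}
\item If $\delta\to0$ and $L\le\delta^{-p}$ for a fixed $p>0$, then
$\cD(\lambda)\le(800+26p)\delta$.
\item If $L\to\infty$, $B\log L\to0$ and $\nu R^2\le10^{-3}$, then
$\cD(\lambda)\le40\sqrt\nu/B$.
\end{enumerate}
\end{cor}

\begin{proof}
Take for $h$ the stated bound and use \eqref{rho:prop}. In (i) we have
$\rho(h)\le2\delta$, and \eqref{rough} is at most
$\nu\delta^{-2p}(480\nu\delta^2)^{p+30}\to0$. In (ii) we have $120\nu\rho(h)^2\le1/2$
and $h/\rho(h)\ge\nu/B\gg\log L$.
\end{proof}

\subsection{The regime $B\log L\to\infty$ with $L$ beyond all powers of $\delta^{-1}$}
\label{sec:sharp}

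We now let $B$ and $R$ depend on $L\to\infty$ in such a way that
\begin{equation}\label{H}
R\to0,\qquad B\log L\to\infty,\qquad L^c\delta\to\infty\quad\text{for every }c>0 .
\end{equation}
Once $\nu R^2<1$, the function $I$ increases strictly to infinity on the half-line
where it is positive. There is thus a unique $h_*$ with $I(h_*)=\log L$. We write
\[
\rho_*=\rho(h_*),\qquad n_*=n(h_*),\qquad \ell_*=\log\frac1{\nu\rho_*^2},
\qquad\text{so that}\quad 2n_*\ell_*=\log L .
\]

\begin{lem}\label{lem:scales}
Under \eqref{H}, $\rho_*\to0$ and $n_*\to\infty$. Consequently $h_*/\rho_*\to\infty$,
and $n_*$, $\ell_*$ and $h_*$ are all $o(\log L)$.
\end{lem}

\begin{proof}
If $\rho_*$ is bounded below along a subsequence, then $Bh_*=O(1)$ by
\eqref{rho:prop}. Hence $n_*=O(1/B)$ by \eqref{n:prop}. Since $\ell_*=O(1)$, we get
$B\log L=O(1)$, contrary to \eqref{H}.

If $n_*$ is bounded along a subsequence, then $h_*=O(\rho_*)$. Together with
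$\rho_*\ge\max\{R,1/(Bh_*)\}$, this gives $\rho_*\ge c\delta$ for some $c>0$. Thus
$\log L\le C\log(C/\delta)$ for some $C$, again contrary to \eqref{H}. The remaining
assertions follow from \eqref{n:prop} and $2n_*\ell_*=\log L$.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Assume \eqref{H}, and fix $\eps\in(0,1/20)$.
\begin{enumerate}
\item For every deterministic interval $J\subset[0,L]$ of length at most
$(\log L)^2$,
\[
\Pb\Big(\sup_{\lambda\in J}\cD(\lambda)>(1+\eps)h_*\Big)\le L^{-\eps/2+o(1)} .
\]
\item Let $\lambda$ be deterministic with $\lambda/L\to v\in(0,1)$. With probability
tending to one there is an interface that reaches a point with
$|y|\ge(1-10\eps)h_*$ and passes through each cluster at most once.
\end{enumerate}
In particular, $\cD(\lambda)/h_*\to1$ in probability for $\lambda$ as in (ii).
\end{thm}

\begin{proof}[Proof of (i)]
Set
\[
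t=\frac{\eps h_*}4,\qquad d=3\rho(t),\qquad q=\pi\nu d^2,\qquad
k=\big\lceil(1+\eps/2)n_*\big\rceil .
\]
By \eqref{rho:prop} and Lemma~\ref{lem:scales}, $\eta=\rho(t)/t\to0$ and
$\log(1/q)\sim\ell_*$. Therefore
\begin{equation}\label{qk}
q^k=L^{-\frac12(1+\frac\eps2)+o(1)},\qquad q^{-1}=L^{o(1)} .
\end{equation}

Suppose that for some $\lambda\in J$ an interface $\Gamma$ has a point $x$ with
$|y|>(1+\eps)h_*$. Let $\Gamma'$ be the maximal sub-arc of $\Gamma$ in $\{|y|\ge t\}$
that contains $x$. Each end of $\Gamma'$ has $|y|=t$ or lies on a side wall. By the
convexity of $n$,
\[
n\big((1+\eps)h_*\big)-n(t)\ge(1+3\eps/4)\,n_* .
\]
Hence, for large $L$, Lemma~\ref{lem:count}(iii) shows that $\Gamma'$ visits at least
$k+1$ grains between $x$ and any end with $|y|=t$. The two parts into which $x$
divides $\Gamma'$ share at most two grains. So if both ends have $|y|=t$, then
$\Gamma'$ visits at least $2k$ grains.

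Let $A=\{x\in Q:\operatorname{dist}(x_2,J)\le t+d\}$, a strip of area at most
$L^{1+o(1)}$. One of three cases occurs, and we estimate each by \eqref{chain} and
\eqref{qk}.

\emph{Case 1: an end has $|y|=t$ and $\Gamma'$ visits at least $2k$ grains.} Reading
the grains from this end, we find a $(2k,d)$-chain that starts in $A$. The probability
of this is at most $L^{1+o(1)}q^{2k-1}=L^{-\eps/2+o(1)}$.

\emph{Case 2: an end has $|y|=t$ and $\Gamma'$ visits fewer than $2k$ grains.} The
other end is then on a side wall. There is a $(k,d)$-chain that starts in $A$, within
$2kd$ of a side wall. This part of $A$ has area at most $L^{o(1)}$, so the probability
is at most $L^{o(1)}q^{k-1}\le L^{-1/2+o(1)}$.

\emph{Case 3: $\Gamma'=\Gamma$.} By Lemma~\ref{lem:count}(ii), $\Gamma$ visits at
least $L/d-1\ge8k$ grains. The probability is at most
$\nu L^2q^{8k-1}\le L^{-2+o(1)}$.
\end{proof}

\begin{proof}[Proof of (ii)]
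By reflection we may assume that $\vt\le\pi/2$. We shall find a fence of grains that
holds up a finger of liquid. Throughout, $L$ is large, the implicit constants may
depend on $\eps$, and points are written in the coordinates $(x_1,y)$. Let
\[
h=(1-10\eps)h_*,\quad Y=30h_*,\quad a=\rho(\eps h_*),\quad w=Ma,\quad
\sin\phi=1-\eps,
\]
where the large constant $M=M(\eps)$ is chosen below. Note that
$R\le\rho_*\le a\le\rho_*/\eps$. In particular $w\to0$ and $w=o(h_*)$.

Since $\rho(Y)\le\rho_*$ and $Y/\rho(Y)\ge60n_*$, the bound \eqref{rough} at height
$Y$ is at most $L^{2-30/13+o(1)}$, which tends to zero. By Theorem~\ref{thm:rough},
with probability tending to one,
\begin{equation}\label{apriori}
\text{every capillary path that meets $\{|y|\le Y/2\}$ lies in $\{|y|<Y\}$.}
\end{equation}

\medskip
\emph{Step 1: the fence.} Given $x_0$, let $\Sigma$ be the curve at distance $w$ from
the vertical segment $\{x_0\}\times[-2\eps h_*,h]$. It consists of two vertical sides
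and two semicircles. Define $\hat\rho(x)=\rho(\max\{y,\eps h_*\})$. On $\Sigma$ we
have $\rho_*\le\hat\rho\le a$. By \eqref{rho:prop}, $\hat\rho$ changes by a factor
$1+o(1)$ over distances $O(a)$.

Remove from $\Sigma$ the arc of length $12a$ centred at its lowest point. Let
$\mathcal L$ be the length of the rest for the line element $ds/(2\hat\rho)$. Then
$\mathcal L\to\infty$. The convexity of $n$ and $h_*/a\le4n_*$ give
\[
\mathcal L\le2n(h)+\frac{3\eps h_*}a+O(1)\le2(1-4\eps)n_*+O(1).
\]
Divide this part of $\Sigma$ into $m-1=\lceil\mathcal L/(1-3\eps)\rceil$ pieces of
equal length for that line element. Let $p_1,\dots,p_m$ be the ends of the pieces, in
clockwise order, with indices taken modulo $m$. Then
\begin{equation}\label{m}
m\le2(1-\eps)n_*+O(1),
\end{equation}
and for $i<m$ the Euclidean length of the $i$th piece is
$(2(1-3\eps)+o(1))\hat\rho(p_i)$.

Let $\zeta_i$ be arbitrary points of the discs $D_i=B_{\kappa\rho_*}(p_i)$. The
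curvature of $\Sigma$ is at most $1/(Ma)$. The segment $[\zeta_i,\zeta_{i+1}]$
therefore agrees with the corresponding arc of $\Sigma$, in direction and in relative
length, up to $O(M^{-1}+\kappa)$. We fix $M$ large and $\kappa$ small, depending only
on $\eps$, so that the $D_i$ are disjoint and the following hold.
\begin{enumerate}
\item[(a)] For $i<m$,
$\;2(1-4\eps)\hat\rho(p_i)\le|\zeta_{i+1}-\zeta_i|\le2(1-2\eps)\hat\rho(p_i)$.
Moreover $10a\le|\zeta_1-\zeta_m|\le14a$.
\item[(b)] The normal to $\Sigma$ through $\zeta_i$ forms an angle greater than $\phi$
with each of the lines $\zeta_i\zeta_{i\pm1}$.
\item[(c)] The rhombi $\Delta_i=\Delta(\zeta_i,\zeta_{i+1})$ and the discs
$\overline{B_R(\zeta_i)}$ lie within $w/4$ of $\Sigma$.
\item[(d)] Every $\zeta_i$ with $y\le0$ is at distance at least $4a$ from the line
$x_1=x_0$.
\end{enumerate}
Property (d) is a consequence of the gap left at the bottom of $\Sigma$.

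\medskip
\emph{Step 2: a fence occurs somewhere.} Call the box
$\mathcal R=[x_0-3w,x_0+3w]\times[-2Y,2Y]$ \emph{good} if it contains exactly $m$
centres, one in each $D_i$. With $u=|\mathcal R|/L^2$, a box contained in $Q$ is good
with probability
\[
P=N(N-1)\cdots(N-m+1)\Big(\frac{\pi\kappa^2\rho_*^2}{L^2}\Big)^m(1-u)^{N-m}.
\]
We have $m=o(\log L)$ and $|\mathcal R|=O(\rho_*h_*)=o(n_*)$. Hence, by \eqref{m},
\[
\log P=-(1+o(1))\,m\ell_*-o(n_*)\ge-(1-\eps+o(1))\log L .
\]
As $w\to0$ and $Y=o(L)$, we can place at least $L$ disjoint boxes in $Q$. The expected
number of good ones tends to infinity. Two of them are both good with probability at
most
\[
P^2\,\frac{(1-2u)^{N-2m}}{(1-u)^{2N-2m}}\le P^2(1-u)^{-2m}=(1+o(1))P^2 .
\]
By Chebyshev's inequality, some box is good with probability tending to one.

From now on we fix a configuration in general position that satisfies \eqref{apriori}
and has a good box. The centres in that box are $\zeta_1,\dots,\zeta_m$.

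\medskip
\emph{Step 3: the barrier.} The normals through the $\zeta_i$ cut the
$w/2$-neighbourhood of $\Sigma$ into $m$ open cells. By (b) and (c), $\Delta_i$
without its vertices $\zeta_i$ and $\zeta_{i+1}$ lies in the $i$th cell. By (a) and
(b), the distance from $\zeta_i$ to the two neighbouring normals is at least
$2(1-4\eps)(1-\eps)R>R$. Thus the only grains that meet the $i$th cell are those
centred at $\zeta_i$ and $\zeta_{i+1}$.

If these two grains overlap, we join their centres by a segment. If they do not,
Lemma~\ref{lem:arc} applies. Indeed, $\Delta_m$ lies in $\{y<0\}$. For $i<m$, at the
points of $\Delta_i$ with $y>0$, we have by (a)
\[
\frac{|\zeta_{i+1}-\zeta_i|}{2\sin\phi}\le\frac{1-2\eps}{1-\eps}\,\hat\rho(p_i)
<(1-o(1))\hat\rho(p_i)\le\rho(y).
\]
We then join $\zeta_i$ to $\zeta_{i+1}$ by a radius, the arc of the lemma and another
radius.

In both cases the connection is a simple arc in $\Delta_i$. Together the connections
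form a Jordan curve that runs once clockwise around the neighbourhood of $\Sigma$. Let
$U$ be the part of $\Omega$ inside this curve. Its boundary in $\Omega$ consists of
the circular arcs. These lie in different cells, meet no third grain, and have $U$ on
their right and their centres on their left. Hence $U$ is a barrier. By (c) it contains
$\{x_0\}\times[-2\eps h_*,h]$.

\medskip
\emph{Step 4: the interface.} Let $E$ be given by Lemma~\ref{lem:exist}. On a disc of
radius $b=2a$ whose centre has $|y|\ge2\eps h_*$, we have
\[
B|y|>B\eps h_*\ge1/a=2/b .
\]
By (d), such discs centred on $\{x_0\}\times[-Y,-2\eps h_*]$ meet no grain, so they
lie in $E$. Consequently
\begin{equation}\label{axis}
\{x_0\}\times[-Y,h]\subset E .
\end{equation}

By Sard's theorem we can choose $\bar x$ with $|\bar x-x_0-2w|<a$ such that the
segment from $p=(\bar x,-Y)$ to $q=(\bar x,Y)$ is transversal to the menisci. The
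discs of radius $2a$ centred on this segment meet neither the grains nor $U$. By
Lemma~\ref{lem:exist}(ii), $p\in E$, $q\notin\overline E$, and the segment crosses
menisci only where $|y|<2\eps h_*$.

Let $\Gamma$ be the curve given by Lemma~\ref{lem:extract}. It meets $[p,q]$, and so
it lies in $\{|y|<Y\}$ by \eqref{apriori}. A Jordan curve in this strip does not
separate $p$ from $q$, and neither does a cross-cut with both ends on the same wall.
Therefore $\Gamma$ joins the two side walls. It goes from left to right, since $p$ is
on its right, and so it is an interface.

The segment in \eqref{axis} starts below $\Gamma$ and meets no meniscus and no grain.
The point $(x_0,h)$ is thus in the liquid below $\Gamma$. Hence $\Gamma$ has a point
with $y>h$.
\end{proof}

The last step shows that the deviation is not produced by a detour of $\Gamma$ inside
the solid: a connected finger of fluid reaches the stated distance. It is a finger of
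liquid if $\vt\le\pi/2$, and a finger of air otherwise.

\begin{rem}\label{rem:volume}
Suppose that the area $v_0L^2$ of the liquid is prescribed, with $v_0\in(0,1)$, and
that $\lambda\in[0,L]$ may depend on the configuration and on the interface. Then the
bound $(1+\eps)h_*$ still holds with probability tending to one.

To see this, let $V(s)=|\Omega\cap\{x_2<s\}|$. Its mean has derivative at least
$L(1-\pi\nu R^2)\ge L/2$, and its variance is at most $N\pi^2R^4=o(L^2)$ by the
Efron--Stein inequality. Define $s_0$ by $\mathbb EV(s_0)=v_0L^2$. With probability
tending to one, $V(s_0-1)<v_0L^2<V(s_0+1)$. By Theorem~\ref{thm:rough}, as in the
proof of (ii), we may also assume that all interfaces lie in $\{|y|<30h_*\}$. Then
$V(\lambda-30h_*)\le v_0L^2\le V(\lambda+30h_*)$. This confines $\lambda$ to the
deterministic interval $|\lambda-s_0|\le30h_*+1$, and Theorem~\ref{thm:main}(i)
applies.

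Conversely, Theorem~\ref{thm:main}(ii) with $\lambda=s_0$ gives an interface with
liquid fraction $v_0+O(L^{-1}\log L)$. We do not match the volume exactly.
\end{rem}

The height $h_*$ takes a simple form at the two ends of the range of $R$.

\begin{cor}\label{cor:explicit}
Assume \eqref{H} and $\lambda/L\to v\in(0,1)$, and let $T=R^2B\log L/\log(1/R)$. Then,
in probability,
\[
\cD(\lambda)\sim\sqrt{\frac{2\log L}{B\log(B\log L)}}\quad\text{if }T\to0,\qquad
\cD(\lambda)\sim\frac{R\log L}{2\log(1/R)}\quad\text{if }T\to\infty .
\]
\end{cor}

\begin{proof}
Let $X=RBh_*$. By \eqref{rho:prop} and \eqref{n:prop}, $\rho_*\asymp R(1+X)/X$ and
\[
T\asymp\frac{X^2}{1+X}\,\frac{\log(1/\rho_*)}{\log(1/R)} .
\]
The last quotient is at most $1$, and it tends to $1$ if $X$ is bounded below. Thus
$T\to0$ implies $X\to0$, and $T\to\infty$ implies $X\to\infty$.

In the first case $\rho(y)\sim1/(By)$ uniformly on $(0,h_*]$. The equation
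$I(h_*)=\log L$ becomes $(Bh_*)^2\log(Bh_*)\sim B\log L$. In the second case
$n_*\sim h_*/(2R)$ and $\ell_*\sim2\log(1/R)$. It remains to solve for $h_*$ and apply
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Deviations of order one as $\delta\to0$}\label{sec:crit}

We end with the question addressed by \cite[Theorem~3.10]{CCV}.

\begin{cor}\label{cor:crit}
Fix $h>0$ and $\eps\in(0,1)$. Let $B\to\infty$, $R\to0$, $L\to\infty$ and
$\lambda/L\to v\in(0,1)$. Then
\[
\Pb\big(\cD(\lambda)\ge h\big)\longrightarrow
\begin{cases}
0&\text{if }\log L\le(1-\eps)I(h),\\
1&\text{if }\log L\ge(1+\eps)I(h).
\end{cases}
\]
Here $I(h)\sim h^2B\log B$ if $RB\to0$, and $I(h)\sim(2h/R)\log(1/R)$ if
$RB\to\infty$.
\end{cor}

\begin{proof}
Since $\rho(h)=O(\delta)$, we have $I(h)\gg\log(1/\delta)$. By \eqref{rho:prop},
$I(ch)\le(c^2+o(1))I(h)$ for fixed $c\ge1$, and $I(ch)\ge(c^2+o(1))I(h)$ for fixed
$c\le1$.

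In the second case \eqref{H} holds and $h_*\ge ch$ for some $c>1$, so
Theorem~\ref{thm:main}(ii) applies. In the first case $h_*\le ch$ for some $c<1$.
Every subsequence has a further one along which either \eqref{H} holds or
$L\le\delta^{-p}$ for some $p$. We conclude by Theorem~\ref{thm:main}(i) or by
Corollary~\ref{cor:rough}(i). The two expressions for $I(h)$ follow directly from
\eqref{rho} and \eqref{nI}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:exist}}\label{app}

For a set $E\subset\Omega$ of finite perimeter, with reduced boundary $\partial^*E$,
we consider the energy
\[
\cF(E)=P(E;\Omega)-\cos\vt\;\cH(\partial^*E\cap\partial\Omega)+\int_EBy\,dx .
\]
We use the standard theory of such sets \cite{Mag} and the following interior
regularity theorem \cite[Theorems~21.8 and~28.1]{Mag}. Suppose that, for some
$\Lambda$, $P(E;D)\le P(F;D)+\Lambda|E\triangle F|$ whenever $E\triangle F\Subset D$
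and $D$ is a small disc in an open set $A\subset\mathbb R^2$. Then, after a change on
a null set, $E\cap A$ is open and $\partial E\cap A$ is an embedded $C^{1,1/4}$
one-dimensional manifold, with $E$ locally on one side. Young's law for minimisers in
smooth containers is proved in \cite{DM}. Since $\Omega$ has corners, we give a direct
planar argument at the boundary.

\medskip
\emph{Step 1: a constrained minimiser.} Let $c_i$ be the arcs of $U$, with centres
$z_i$ and radii $s_i$. For small $\tau>0$, let $T_i$ be the component of
$\{x\in\Omega:s_i<|x-z_i|<s_i+\tau\}$ adjacent to $c_i$. The arcs meet
$\partial\Omega$ transversally. The $T_i$ are therefore disjoint curvilinear
rectangles in $U$, each with two short sides on $\partial\Omega$. On $\overline{T_i}$
define $Z(x)=(z_i-x)/|z_i-x|$. By the strict inequalities in
Definition~\ref{def:barrier}, we can fix $\tau$ so that
\begin{equation}\label{calib}
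\operatorname{div}Z+By=-\frac1{|x-z_i|}+By<0\ \text{ in }T_i,\qquad
Z\cdot\bN\le\cos\vt\ \text{ on the short sides}.
\end{equation}

Let $K=U\setminus\bigcup T_i$. Up to an additive constant,
\[
\cF(E)=(1-\cos\vt)P(E;\Omega)+\cos\vt\,P(\Omega\setminus E)+\int_EBy\,dx .
\]
As $0\le\cos\vt<1$, this is lower semicontinuous in $L^1$ and controls the perimeter.
Hence $\cF$ has a minimiser $E$ among the sets that contain $K$.

\medskip
\emph{Step 2: the constraint is not active.} Let
$F=U\setminus E\subset\bigcup T_i$. Let $S_0$, $S_1$, $S_2$ be the parts of
$\partial^*F$ on $\bigcup c_i$, in $U$ and on $\partial\Omega$, respectively. Adding
$F$ to $E$ removes the boundary $S_1$, creates at most the boundary $S_0$, and wets
$S_2$. Thus
\[
\cF(E\cup U)-\cF(E)\le\cH(S_0)-\cH(S_1)-\cos\vt\,\cH(S_2)+\int_FBy\,dx .
\]
The outer normal of $F$ is $Z$ on $S_0$ and $-\bN$ on $S_2$, and $|Z|\le1$. By the
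divergence theorem and \eqref{calib}, the right-hand side is at most
$\int_F(\operatorname{div}Z+By)\,dx$. This is negative unless $|F|=0$. So
$U\subset E$ up to a null set.

The same computation applies to a disc $D=B_b(z)$ as in part (ii) of the lemma, with
$Z=(x-z)/b$ and $\operatorname{div}Z=2/b$. We compare $E$ with $E\cup D$ in the first
case, and with $E\setminus D$ in the second. Both are admissible, and (ii) follows up
to null sets. We now replace $E$ by the open set of points of $\Omega$ that have a
neighbourhood almost contained in $E$. The inclusions then hold exactly.

Let $\cM=\partial E\cap\Omega$. The set $U$ contains the trace on $\Omega$ of a
neighbourhood of $\overline K$, so $\overline{\cM}$ does not meet $\overline K$. Near
each point of $\overline{\cM}$, therefore, $E$ minimises $\cF$ without constraint.

\medskip
\emph{Step 3: the interior.} By the regularity theorem and the first variation, $\cM$
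is a smooth embedded one-dimensional manifold of finite length. Oriented with $E$ on
its right, it satisfies $\beta'=By$. In particular its curvature is bounded.

No component of $\cM$ is a closed curve. On such a curve we would have
$\oint By\,\bn\,ds=\oint\beta'\bn\,ds=0$, whereas the vertical component of the first
integral is $\pm B$ times the enclosed area. Each component is thus an arc with ends
on $\partial\Omega$, and it extends smoothly up to them.

\medskip
\emph{Step 4: short arcs.} Suppose that a component of small length $l$ has both ends
on the same closed smooth side of $\partial\Omega$. It cuts off a region of area
$O(l^2)$, whose base has length at most $(1+o(1))l$. Fill this region with the fluid
that is just outside the arc. The energy changes by at most
$-l+\cos\vt\,(1+o(1))l+O(l^2)$, which is negative for small $l$.

Every sufficiently short component must therefore join the two open sides of a corner.
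Since the total length is finite, only finitely many components meet a small
neighbourhood of any regular point.

\medskip
\emph{Step 5: the contact angle.} Let $p\in\overline{\cM}\cap\partial\Omega$ have a
neighbourhood that meets finitely many components. Near $p$, the set $\cM$ consists of
$j\ge1$ arcs issuing from $p$. They divide $\Omega$ into $j+1$ sectors, filled
alternately with liquid and air. The angles of the sectors, which a priori may vanish,
add up to the angle $\omega\le\pi$ of $\Omega$ at $p$.

Suppose that a sector adjacent to $\partial\Omega$ contains liquid and has angle
$\psi<\vt$. From the point at small distance $l$ from $p$ on its arc, draw the segment
that meets $\partial\Omega$ with angle $\vt$ on the side away from $p$. Fill the
triangle so formed with air. By the law of sines, the energy changes by
\[
l\,\frac{\sin\psi+\cos\vt\,\sin(\vt-\psi)}{\sin\vt}-l+o(l)
=-l\big(1-\cos(\vt-\psi)\big)+o(l)<0 .
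\]
Hence $\psi\ge\vt$. In the same way, a sector of air adjacent to $\partial\Omega$ has
angle at least $\pi-\vt$.

It follows that a sector between two arcs would have an angle $\psi<\pi$. Cut off its
tip by a segment perpendicular to its bisector, and change the fluid in the tip. If
the two arcs each lose length $l+o(l)$, the energy changes by
$-2l(1-\sin(\psi/2))+o(l)<0$. So there is no such sector, and $j=1$. Then
$\omega\ge\vt+(\pi-\vt)=\pi$. We conclude that $p$ is regular, that exactly one arc
ends there, and that the liquid angle equals $\vt$.

\medskip
\emph{Step 6: the corners.} It remains to exclude that infinitely many components
accumulate at a corner, of angle $\omega\in(0,\pi)$. By Step~4 they would include
arbitrarily short nested arcs that cut off the corner. Every component inside one of
these is also short, and so is of the same kind. The fluid on the inner side therefore
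alternates from each arc to the next.

By Step~5, all these arcs satisfy the contact angle condition. They are asymptotically
straight, and we add up the angles of the triangles that they cut off. The arcs with
liquid on the inner side give $\omega=\pi-2\vt$ in the limit. Those with air on the
inner side give $\omega=2\vt-\pi$. Then $\omega=0$, a contradiction.

Thus $\cM$ has finitely many components, and Step~5 applies at all their ends. Their
closures are disjoint menisci, which proves part (i). \qed

\end{document}
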